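# Uniqueness of holomorphic vertex operator algebras of central charge 24 with more than 7920 automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly rational, holomorphic vertex operator algebra $V$ of central charge 24 is known to be determined by its Lie algebra $V_1$ when $V_1\neq0$. In the remaining case $V_1=0$, we prove that $V$ is the moonshine module as soon as it has more than 7920 automorphisms. A single automorphism of order 9, 10, 13, or greater than 24 also suffices. No unitarity is assumed.

## 1. Introduction

Throughout, $V$ is a holomorphic vertex operator algebra (VOA) of central charge 24 which is *strongly rational*: simple, rational, $C_2$-cofinite, self-contragredient and of CFT-type. We put $G=\operatorname{Aut}(V)$.

### Previous results

Van Ekeren, Möller and Scheithauer [EMS2] proved that $V_1$ determines $V$ for fifteen of the 71 Lie algebras on Schellekens' list. Through the work of many authors this is now known for all 70 non-zero ones. See the survey [LS], and [HM, MS2, BLS] for uniform proofs.

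The case $V_1=0$ is the conjecture of Frenkel, Lepowsky and Meurman [FLM] that $V\cong V^\natural$; see [CC] for a recent discussion. It is known under any one of the following extra hypotheses:

- $V_2$ is the Griess algebra (Dong–Griess–Lam [DGL]);
- $V$ is framed (Lam–Yamauchi [LY]);
- $V$ contains two orthogonal Ising vectors (Abe–Lam–Yamada [ALY, Theorem A.1]);
- $V$ is a cyclic orbifold of the Leech lattice VOA $V_\Lambda$ (Carnahan [Ca], completing a programme of Tuite [Tu]).

There is also a characterisation which assumes, among other things, that $G$ is the Monster [CLS, Theorem 6.1]. For arbitrary $V$ with $V_1=0$, Carnahan, Komuro and Urano [CKU] showed that 154 of the 157 non-monstrous completely replicable functions are not graded traces on $V$. Han's recent theorem that derivations are inner [Han] implies that $G$ is finite. To my knowledge, no bound on $|G|$ was known for a counterexample.

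### New results

Call $V$ **exotic** if $V_1=0$ and $V\not\cong V^\natural$.

**Theorem 1.** *Let $V$ be exotic.*

1. *Either $G\cong M_{11}$, or $G\cong A_7$, or $|G|\le1008$.*
2. *The order of every element of $G$ lies in $\{1,2,\dots,8,11,12,14,15,21,24\}$.*
3. *Every non-cyclic abelian subgroup of $G$ is isomorphic to $\mathbb Z_2^2$, $\mathbb Z_3^2$ or $\mathbb Z_2\times\mathbb Z_6$.*

Since $|M_{11}|=7920$, Theorem 1 and the known cases give the following.

**Theorem 2.** *Let $V$ and $V'$ be strongly rational, holomorphic VOAs of central charge 24, each with more than 7920 automorphisms. If $V_1\cong V'_1$ as Lie algebras, then $V\cong V'$.*

The hypothesis on automorphisms is automatic when $V_1\ne0$. We also settle the three cases left open in [CKU].

**Corollary 3.** *If $V_1=0$, none of the 157 non-monstrous completely replicable functions is the graded trace of an automorphism of $V$.*

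We do not prove the full conjecture. In particular, we say nothing about a VOA with trivial automorphism group.

### Method

An Eisenstein series identity, in the spirit of the dimension formulae of [EMS2, MS1], shows that each non-trivially twisted module of an exotic $V$ has exactly one state of weight below 1. Such a state gives an $\mathfrak{sl}_2$ after a free boson is adjoined. This device is due to Paquette, Persson and Volpato [PPV, Vo], who used it for a single non-anomalous automorphism.

We apply it to all elements of an abelian group at once, anomalous or not. The resulting roots restrict the abelian subgroups of $G$, while products of their reflections force $G$ to contain further automorphisms. Very few finite groups meet both requirements.

## 2. Preliminaries

Write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. For a module $M$, let $\rho(M)$ be its lowest weight and $\operatorname{ch}_M=\operatorname{tr}_Mq^{L_0-1}$.

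For $g\in G$ of finite order $n$ there is a unique irreducible $g$-twisted module $V(g)$. Its weights lie in a single coset of $\frac1n\mathbb Z$ in $\mathbb Q$ [DLM]. The function $T_g=\operatorname{tr}_V gq^{L_0-1}$ satisfies
$$T_g(-1/\tau)=\operatorname{ch}_{V(g)}(\tau).\tag{2.1}$$
This is the identity $\lambda_{0,i}=1$ of [EMS1, §5], which needs no positivity assumption.

Möller [Mö] proved that $\rho(V(g))\geq0$ and conjectured strict inequality for $g\neq 1$. We need the strict form.

**Lemma 2.1.** *If $g\ne1$ has finite order $n$, then $\rho(V(g))>0$.*

*Proof.* Let $V^j$ be the $e(j/n)$-eigenspace of $g$, and suppose $\rho(V(g))\le0$. As $y\to0^+$ we have $\operatorname{ch}_V(iy)\sim e^{2\pi/y}$. By (2.1),
$$\sum_j\cos(2\pi j/n)\operatorname{ch}_{V^j}(iy)=T_g(iy)\ge e^{2\pi/y}.$$
Hence $\operatorname{ch}_{V^j}(iy)/\operatorname{ch}_{V^0}(iy)\to0$ for $j\not\equiv0$.

Take a non-zero $a\in V^1$ of least weight $l$. It is quasi-primary, so some $b\in V^{-1}_l$ satisfies $a_{(2l-1)}b=\mathbf 1$. Then
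$$\mathrm{id}_V=\sum_{i=0}^{2l-1}(-1)^i\binom{2l-1}{i}\,[a_{(2l-1-i)},b_{(i-1)}].$$
The finitely many homogeneous modes in this formula therefore have no common kernel. They map $V^0$ into $V^{\pm1}$. So $\operatorname{ch}_{V^0}(iy)\le C(\operatorname{ch}_{V^1}+\operatorname{ch}_{V^{-1}})(iy)$ for a constant $C$ and all $y\le1$, a contradiction. ∎

We use the following known results.

**(F1)** [EMS1, §§3–4; DM2, Proposition 5.3]. Let $U$ be strongly rational. Suppose that all its irreducible modules are simple currents, and that all except $U$ have positive lowest weight.

- The irreducible modules $W^\gamma$ form a finite abelian group $D$ under fusion, and $W^{-\gamma}$ is dual to $W^\gamma$.
- Write $\rho(\gamma)=\rho(W^\gamma)$. Then $Q(\gamma)=\rho(\gamma)\bmod\mathbb Z$ is a quadratic form with non-degenerate bilinear form $\langle\,,\rangle$. The $S$-matrix is $|D|^{-1/2}e(-\langle\gamma,\delta\rangle)$.
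- If $Q$ vanishes on a subgroup $I$, then $\bigoplus_{\gamma\in I}W^\gamma$ is a strongly rational extension of $U$, unique up to isomorphism over $U$. Each coset of $I$ in $I^\perp$ gives a module for it.

The group $\operatorname{Aut}(U)$ acts on $D$ and preserves $\rho$. By uniqueness, an automorphism taking $I$ to $I'$ extends to an isomorphism between the two extensions.

**(F2)** [Mi, CM, DRX]. Let $A\le G$ be finite abelian. Then $U=V^A$ is strongly rational, and each irreducible $U$-module occurs in $V(g)$ for exactly one $g\in A$. The group $A$ acts projectively on each $V(g)$, preserving weights.

Call $A$ *pointed* if all these actions can be linearised. Cyclic groups are pointed. If $A$ is pointed, each $V(g)$ is a sum of $|A|$ inequivalent simple currents of $U$. The positivity needed for this is Lemma 2.1.

In that case (F1) applies, and there is an exact sequence
$$0\to\hat A\to D\xrightarrow{\ \pi\ }A\to1,\qquad V(g)=\bigoplus_{\pi(\gamma)=g}W^\gamma .$$
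Here $\hat A=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$, the form $Q$ vanishes on $\hat A$, and $\langle\gamma,\chi\rangle=\chi(\pi\gamma)$ for $\chi\in\hat A$. Restriction to $U$ identifies $N_G(A)/A$ with the stabiliser of $\hat A$ in $\operatorname{Aut}(U)$ [Sh]. Under this identification, conjugation on $A$ is the action on $D/\hat A$.

**(F3)** [DM1, DM2, DM3]. The weight-one Lie algebra of a strongly rational VOA is reductive, and its simple ideals have positive integral levels. If $V_1$ is abelian and non-zero, then $V\cong V_\Lambda$.

**(F4)** [Ca, main theorem]. Let $\zeta\in\operatorname{Aut}(V_\Lambda)$ have finite order $n$ and no non-zero fixed vector in $(V_\Lambda)_1$, so that it lifts a fixed-point-free isometry of $\Lambda$. If $\rho(V_\Lambda(\zeta))$ lies in $\frac1n\mathbb Z$ and exceeds 1, then the orbifold of $V_\Lambda$ by $\zeta$ is isomorphic to $V^\natural$.

**(F5)** If $V_1=0$, then $G$ is finite. This follows from [DG, Han]. As [Han] is a recent preprint, the Appendix gives a proof.

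## 3. Roots and reflections

In this section $V_1=0$, the group $A$ is pointed, and $U=V^A$. Call $\gamma\in D$ a **root** if $0<\rho(\gamma)<1$. The next proposition extends an argument of [PPV] and [Vo, §2].

**Proposition 3.1.** *Let $\gamma$ be a root.*

1. *We have $\rho(\gamma)=1-1/k$ for an integer $k\ge2$, called the level of $\gamma$. Moreover $k\gamma=0$, and $W^{2\gamma}$ has no non-zero vector of weight $1-4/k$.*
2. *Suppose $\langle\delta,\gamma\rangle=r/k$, and let $0\le m\le r$ be integers. Then*
$$\rho(\delta+m\gamma)\in\rho(\delta)+\frac{m(r-m)}k-\mathbb Z_{\ge0}.$$
3. *There is an $s_\gamma\in\operatorname{Aut}(U)$ with $s_\gamma^2=1$ which acts on $D$ by*
$$s_\gamma(\delta)=\delta+k\langle\delta,\gamma\rangle\gamma .$$
*These automorphisms satisfy $\varphi s_\gamma\varphi^{-1}=s_{\varphi\gamma}$ for all $\varphi\in\operatorname{Aut}(U)$, and $s_{-\gamma}=s_\gamma$.*

In part 3, $k\langle\delta,\gamma\rangle$ is read as an integer modulo $k$.

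*Proof.* Take a vector $\alpha$ with $(\alpha,\alpha)=2-2\rho(\gamma)$. Choose a positive integer $M$ with $M\gamma=0$ and $M(\alpha,\alpha)\in2\mathbb Z$, and put $L=\mathbb ZM\alpha$. Then $(\gamma,\alpha+L)$ generates an isotropic subgroup of the fusion group of $U\otimes V_L$. By (F1) we obtain a strongly rational VOA
$$\tilde U=\bigoplus_{m\in\mathbb Z}W^{m\gamma}\otimes\mathcal F_{m\alpha},$$
where $\mathcal F_\lambda$ is the Heisenberg Fock module of charge $\lambda$. For $\delta\in D$ and $\lambda\in\mathbb Q\alpha$ with $(\lambda,\alpha)\equiv-\langle\delta,\gamma\rangle \pmod{\mathbb Z}$, it has the module
$$X(\delta,\lambda)=\bigoplus_{m\in\mathbb Z}W^{\delta+m\gamma}\otimes\mathcal F_{\lambda+m\alpha}.$$

The element $\alpha(-1)\mathbf 1$ acts semisimply on the reductive Lie algebra $\tilde U_1$. Its centraliser is one-dimensional because $U_1=0$. The summands $m=\pm1$ meet $\tilde U_1$ non-trivially. Hence $\tilde U_1\cong\mathfrak{sl}_2$, with roots $\pm\alpha$. Its level $k=2/(\alpha,\alpha)$ is an integer by (F3), and so $\rho(\gamma)=1-1/k$. The summand $m=2$ has no vector of weight one, which is the assertion about $W^{2\gamma}$.

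Let $E,\ H=k\alpha(-1)\mathbf 1,\ F$ be an $\mathfrak{sl}_2$-triple. The weight spaces of $X(\delta,\lambda)$ are finite-dimensional $\mathfrak{sl}_2$-modules, so the $H_{(0)}$-eigenvalue $k(\lambda,\alpha)$ is an integer. Thus $\langle\delta,k\gamma\rangle=0$ for every $\delta$, and $k\gamma=0$. This proves part 1.

For part 2, take $\lambda=-r\alpha/2$. A lowest-weight vector of $W^\delta\otimes\mathcal F_\lambda$ has weight $\rho(\delta)+r^2/4k$ and $H_{(0)}$-eigenvalue $-r$. So its image under $E_{(0)}^m$ is non-zero. That image lies in $W^{\delta+m\gamma}\otimes\mathcal F_{\lambda+m\alpha}$, and the weights of this Fock module lie in $(r-2m)^2/4k+\mathbb Z_{\ge0}$. Subtracting gives the claim.

For part 3, let $w=e^{E_{(0)}}e^{-F_{(0)}}e^{E_{(0)}}$. This automorphism of $\tilde U$ negates $H$, so it preserves the Heisenberg commutant $U$. Put $s_\gamma=w|_U$. The operators $e^{tH_{(0)}}$ are trivial on $U$. Therefore $s_\gamma^2=1$, and $s_\gamma$ does not depend on the choice of $E$ and $F$.

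On $X(\delta,\lambda)$, the operator $w$ maps the Heisenberg highest-weight vectors of charge $\lambda$ bijectively to those of charge $-\lambda=\lambda-k(\lambda,\alpha)\alpha$. This gives the formula for the action on $D$.

Finally, by (F1), $\varphi\otimes1$ extends to an isomorphism between the VOAs $\tilde U$ built from $\gamma$ and from $\varphi\gamma$. It fixes $H$, so $\varphi s_\gamma\varphi^{-1}=s_{\varphi\gamma}$. Taking $\varphi=s_\gamma$ gives $s_{-\gamma}=s_\gamma$. ∎

## 4. The twisted modules of an exotic VOA

**In Sections 4–7, $V$ is exotic.**

**Proposition 4.1.** *$V(g)_1=0$ for all $g\in G$.*

*Proof.* This is the reduction of [Tu, Ca]. Suppose $V(g)_1\neq0$, and let $n>1$ be the order of $g$. Then $g$ has type $n\{0\}$. By [EMS2, §3], for $A=\langle g\rangle$ we may write $D=\mathbb Z_n^2$ with $Q(i,j)=ij/n$ and $\pi(i,j)=g^i$.

The orbifold $V'=\bigoplus_iW^{(i,0)}$ contains $V(g)_1$. It has an inverse orbifold automorphism $\zeta$ of order $n$, with fixed points $U$, twisted module $V'(\zeta)=\bigoplus_iW^{(i,1)}$, and orbifold $V$.

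As $U_1=0$, the automorphism $\zeta$ fixes no non-zero vector of $V_1'$. A finite-order automorphism of a non-zero semisimple Lie algebra always fixes one. So $V_1'$ is abelian, and $V'\cong V_\Lambda$ by (F3).

We check that $\rho(V'(\zeta))>1$. A vector of weight one in $V'(\zeta)$ lies in $W^{(0,1)}\subset V$, so it is zero. Suppose that $\gamma=(i,1)$ is a root, of level $k$. Then $k\gamma=0$ and $i/n\equiv-1/k$ force $k=n$ and $i=-1$. Hence $s_\gamma(0,1)=(1,0)$, and (F1) gives $V\cong V'$, which is false.

Now (F4) gives $V\cong V^\natural$, a contradiction. ∎

**Proposition 4.2.** *For $g\ne1$, the sum of the weight spaces of $V(g)$ of weight less than 1 is one-dimensional.*

*Proof.* Let $A=\langle g\rangle$ have order $n$. Put $N=n^2$ and $f_\delta=\operatorname{ch}_{W^\delta}$. Choose $\gamma\in D$ with $\pi\gamma=g$, and $\chi\in\hat A$ with $\chi(g)=1/n$. Since $n\gamma\in\hat A$, we have $Q(\gamma)=t/N$ for an integer $t$.

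For $i\in\mathbb Z$ and $\delta=i\gamma+m\chi$, put $y_i(\delta)=it/N+m/n\in\mathbb Q/\mathbb Z$. If $\pi\delta=g^i$ and $\pi\delta'=g^{i'}$, then
$$Q(\delta)=i\,y_i(\delta),\qquad\langle\delta,\delta'\rangle=i\,y_{i'}(\delta')+i'\,y_i(\delta).$$
Define
$$Z_{i,j}=\sum_{\pi\delta=g^i}e(j\,y_i(\delta))f_\delta ,$$
which depends only on $(i,j)$ modulo $N$. The displayed formulae and (F1) give
$$Z_{i,j}(\tau+1)=Z_{i,i+j}(\tau),\qquad Z_{i,j}(-1/\tau)=Z_{j,-i}(\tau).$$
For the second identity, the sum over $\delta$ kills every $f_{\delta'}$ with $\pi\delta'\ne g^j$, and for the others we may take $i'=j$. Thus $Z_v(M\tau)=Z_{vM}(\tau)$ for all $v\in\mathbb Z_N^2$ and $M\in\mathrm{SL}_2(\mathbb Z)$.

For $0\le i<N$, and with $B_2$ the second Bernoulli polynomial, put
$$\mathcal E_{i,j}=\tfrac12B_2(i/N)-\sum_{\substack{x\equiv i\ (N)\\x\ne0}}\frac{|x|}N\sum_{d\ge1}e\big(\operatorname{sgn}(x)jd/N\big)\,q^{|x|d/N}.$$
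For $v\ne0$, the series $\mathcal E_v$ is $q\frac{d}{dq}\log$ of the Siegel function with index $v/N$. Hence $\mathcal E_v|_2M=\mathcal E_{vM}$ [KL, Chapter 2]. It follows that $\sum_{v\ne0}Z_v\mathcal E_v$ is a weakly holomorphic form of weight 2 for $\mathrm{SL}_2(\mathbb Z)$, so its constant term vanishes.

Also $Z_0=q^{-1}+O(q)$ and $\mathcal E_0=\frac1{12}-2q+\cdots$. Therefore $\sum_vZ_v\mathcal E_v$ has constant term $-2$.

By Proposition 4.1, no $Z_v$ has a constant term. Carrying out the sum over $j$ gives
$$\sum_{x\ne0}|x|\,m_x=2,\qquad m_x=\sum_{d\ge1}\ \sum_{\substack{\pi\delta=g^x\\y_x(\delta)=-\operatorname{sgn}(x)d/N}}\dim W^\delta_{1-|x|d/N}.$$
The $m_x$ are non-negative integers, and $\delta\mapsto-\delta$ shows that $m_{-x}=m_x$. Hence $m_1=1$. Since $y_1(\delta)=Q(\delta)$, the number $m_1$ is the dimension in the statement. ∎

A projective representation with an invariant line can be linearised. So **every abelian subgroup $A\le G$ is pointed**, and each $g\in A\setminus\{1\}$ has **exactly one root** $\gamma_g\in D$ above it. In particular $\gamma_{g^{-1}}=-\gamma_g$. The level $k(g)$ of $\gamma_g$ depends only on $g$.

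By Lemma 2.1 and Proposition 4.1, the only $\delta$ for which $\rho(\delta)$ is an integer at most 1 is $\delta=0$. Thus, in the situation of Proposition 3.1(2),
$$\rho(\delta)+\frac{m(r-m)}k=1\quad\Longrightarrow\quad\delta+m\gamma=0.\tag{4.1}$$

## 5. Abelian subgroups

**Lemma 5.1.** *Let $p$ be an odd prime.*

1. *Elements of order 2 have level 2, and elements of order 4 have level 8. Elements of order 3 have level 3 or 9. Elements of order $p\ge5$ have level $p$.*
2. *$G$ has no element of order $16$ or $p^2$.*
3. *If $g$ has order $2p$, then $k(g)=2p$ and $k(g^2)=p$.*

*Proof.* Let $g$ have order $n$ and level $k$, and put $\gamma=\gamma_g$. From $k\gamma=0$ and $Q(n\gamma)=0$ we get $n\mid k\mid n^2$.

Suppose $g^d\ne1$, and let it have root $\gamma'$ and level $k'$. Then $\gamma'=d\gamma+\mu$ with $\mu\in\hat A$. Applying $Q$ gives
$$\frac1{k'}-\frac{d^2}k\in\frac dn\mathbb Z+\mathbb Z.\tag{5.1}$$
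Expanding $Q(\gamma'-d\gamma)=0$, multiplying by $k'$ and using $k'\gamma'=0$ gives
$$\varepsilon:=\frac{k'd^2}k\in\mathbb Z,\qquad\gcd(d,k')\mid1+\varepsilon.\tag{5.2}$$

- If $n=2$, then $2\gamma=0$. So $W^{2\gamma}$ contains the vacuum, and Proposition 3.1(1) excludes $k=4$.
- If $n=4$, then (5.2) with $d=2$ says that $8/k$ is an odd integer. So $k=8$.
- If $n=p$ and $k=p^2$, then (5.1) with $d=2$ forces $k'=p^2$ and $p=3$.
- If $n=16$, then (5.2) with $d=4$ gives a power of 2 congruent to $-1$ modulo 4, which is impossible.
- If $n=p^2$, then (5.2) with $d=p$ gives a power of $p$ congruent to $-1$ modulo $p$, which is impossible.
- If $n=2p$, then (5.2) with $d=p$ gives $k\in\{2p,2p^2\}$. Now take $d=2$, so that $k'\in\{p,p^2\}$. Only $(k,k')=(2p,p)$ satisfies (5.1). ∎

**Lemma 5.2.** *Let $A\le G$ be abelian, and let $\gamma\ne\pm\delta$ be roots. If both have level 2, then $\langle\gamma,\delta\rangle=\frac12$ and $\gamma+\delta$ is a root. If their levels are $(8,2)$, $(3,3)$ or $(9,3)$, then $\langle\gamma,\delta\rangle=0$.*

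*Proof.* For levels $(2,2)$, a zero pairing would give $\delta=-\gamma$ by (4.1) with $r=2$, $m=1$. So the pairing is $\frac12$, and $s_\gamma(\delta)=\gamma+\delta$ is a root.

For levels $(8,2)$, a non-zero pairing equals $4/8$. Then (4.1) with $m=2$ gives $\delta=-2\gamma$. Hence $\rho(2\gamma)=\frac12$, contrary to Proposition 3.1(1).

For levels $(3,3)$, a non-zero pairing equals $2/3$ after a possible change of the sign of $\delta$. Then (4.1) with $m=1$ gives $\delta=-\gamma$.

For levels $(9,3)$, the element $\pi\gamma$ has order 3 by Lemma 5.1. A non-zero pairing makes $s_\gamma(\delta)=\delta\pm3\gamma$ a root above $\pi\delta$. By uniqueness $3\gamma=0$, contrary to $\langle\gamma,\gamma\rangle=-2/9$. ∎

**Proposition 5.3.** *$G$ contains none of $\mathbb Z_2^3$, $\mathbb Z_4\times\mathbb Z_2$ and $\mathbb Z_3^3$.*

*Proof.* Let $a,b,c$ be a basis of $\mathbb Z_2^3$. Then $\gamma_{ab}=\gamma_a+\gamma_b$ pairs to zero with $\gamma_c$, contrary to Lemma 5.2.

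Let $A=\langle g\rangle\times\langle t\rangle\cong\mathbb Z_4\times\mathbb Z_2$. Write $\gamma_{gt}=\gamma_g+\gamma_t+\mu$ with $\mu\in\hat A$. Pairing with $\gamma_t$ gives $\mu(t)=0$. Applying $Q$ then gives $\mu(g)=\frac12$. Pairing with $\gamma_{g^2}$ gives $0=\frac12+2\mu(g)=\frac12$, a contradiction.

Let $A\cong\mathbb Z_3^3$, so that $|D|=3^6$. The rule $\pi\gamma\mapsto9Q(\gamma)\bmod3$ is a well-defined quadratic form $A\to\mathbb F_3$. It takes the value $0$ at level 3 and $-1$ at level 9. As it omits the value 1, its rank is at most one.

If the rank is zero, Lemma 5.2 gives 13 pairwise orthogonal roots of level 3. They generate a group of order $3^{13}>|D|$. If the rank is one, there are four such roots, generating a group of order $3^4$. Its orthogonal complement has order 9, but contains the 18 roots of level 9. Both cases are impossible. ∎

**Corollary 5.4.** *A Sylow 2-subgroup of $G$ is cyclic, dihedral (including $\mathbb Z_2^2$), generalised quaternion or semidihedral, of order at most 16. A Sylow 3-subgroup has order at most 27.*

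*Proof.* A 2-group with no subgroup $\mathbb Z_2^2$ is cyclic or generalised quaternion. If our Sylow subgroup contains $\mathbb Z_2^2$, that subgroup is self-centralising in it by Proposition 5.3. The Sylow subgroup is then dihedral or semidihedral [Hu, III.14.23 and III.11.9]. In all cases it has a cyclic subgroup of index at most 2, and there is no element of order 16.

A group of order $3^4$ has an abelian subgroup of order $3^3$. Lemma 5.1 and Proposition 5.3 exclude this. ∎

## 6. Automorphisms produced by reflections

**Lemma 6.1.** *Every element of order 4 is conjugate in $G$ to its inverse.*

*Proof.* Let $A=\langle g\rangle$ have order 4. Put $\gamma=\gamma_g$ and $\delta=\gamma_{g^2}$, and let $\chi(g)=\frac14$. From $\langle\gamma,\delta\rangle=0$ we get $\delta=2\gamma+2\chi$. Then $2\delta=0$ gives $4\gamma=0$. The reflections act by
$$s_\gamma:(\gamma,\chi)\mapsto(-\gamma,\chi+2\gamma),\qquad s_\delta:(\gamma,\chi)\mapsto(\gamma,2\gamma-\chi).$$
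So $s_\gamma s_\delta$ acts on $D$ as $-1$. By (F2) it lifts to an element of $G$ inverting $g$. ∎

**Lemma 6.2.** *Let $B\le G$ have prime order $p\ge5$. Then $N_G(B)=B\rtimes K$, where the centre of $K$ contains a cyclic group $Y_B$ of order $(p-1)/2$ acting faithfully on $B$. In particular,*
$$C_G(B)=B\times K_B,\qquad[Y_B,K_B]=1,\qquad\text{where }K_B=C_K(B).$$

*Proof.* Take $A=B$. By Lemma 5.1 we can write $D=\mathbb F_p^2$, with $Q(x,y)=xy/p$ and $\hat A=\{x=0\}$. The roots are the vectors $(a,-1/a)$ with $a\ne0$. The corresponding involution $s_a=s_{-a}$ acts by $(x,y)\mapsto(a^2y,x/a^2)$. Proposition 3.1(3) therefore gives
$$s_as_bs_a=s_{a^2/b}\quad\text{in }\operatorname{Aut}(V^B).$$

Let $c$ be a primitive root modulo $p$, and put $\sigma=s_cs_1$. The relation shows that $s_{c^{j+1}}s_{c^j}=\sigma$ for all $j$. Hence $s_{c^j}=\sigma^js_1$, and $\sigma^{(p-1)/2}=1$. Now $\sigma$ acts on $D$ by $(x,y)\mapsto(c^2x,y/c^2)$. So it lies in $N_G(B)/B$, has order $(p-1)/2$, and generates a group acting faithfully on $B$.

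Any element of $N_G(B)/B$ acts on $D$ by $(x,y)\mapsto(c^jx,y/c^j)$ for some $j$. It therefore conjugates $\sigma$ to $s_{c^{j+1}}s_{c^j}=\sigma$. Thus $\sigma$ is central in $N_G(B)/B$.

Let $Y_B$ be a complement to $B$ in the preimage of $\langle\sigma\rangle$, and let $K$ be its normaliser in $N_G(B)$. All such complements are conjugate under $B$, so $N_G(B)=BK$. Also $B\cap K=C_B(Y_B)=1$. Hence $K\cong N_G(B)/B$, and $Y_B$ is central in $K$. ∎

**Lemma 6.3.** *Let $B\le G$ be centralised by an involution $z$.*

1. *If $|B|=3$, then some element of $G$ inverts $B$.*
2. *If $|B|=5$, then $N_G(B)/C_G(B)\cong\mathbb Z_4$.*
3. *If $B\cong\mathbb Z_3^2$, then $8$ divides $|N_G(B)/C_G(B)|$.*

*Proof.* Let $p$ be the exponent of $B$, and take $A=B\times\langle z\rangle$. Write $D=D_2\oplus D_p$ for the primary decomposition. For $g\in B\setminus\{1\}$, Lemma 5.1(3) shows that $\gamma_g\in D_p$ has level $p$ and that $\gamma_{gz}$ has level $2p$.

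The root $\gamma_z$ is the only element of $D_2$ above $z$ with $Q=\frac12$. Therefore
$$\gamma_{gz}=\gamma_z+\delta_g,\qquad\delta_g\in D_p,\qquad p\delta_g=0,\qquad Q(\delta_g)=-\frac{p+1}{2p}.$$
By Proposition 3.1(3), the automorphisms $s_{\gamma_g}$ and $s_{\gamma_{gz}}s_{\gamma_z}$ act trivially on $D_2$. On $D_p$ they act as the reflections in $\gamma_g$ and $\delta_g$ respectively.

Suppose $|B|=p$, and use coordinates on $D_p$ as in Lemma 6.2. The product of the reflections in $(a,b)$ and $(a',b')$ is $\operatorname{diag}(u,u^{-1})$ with $u=ab'/a'b$. For $\gamma_g$ and $\delta_g$ we have $ab=-1$ and $a'b'=-\frac12$. Hence $u$ is twice a square, and by (F2) the element $g$ is conjugate to $g^u$. As 2 is a non-square modulo 3 and modulo 5, parts 1 and 2 follow.

Suppose $B\cong\mathbb Z_3^2$. By Lemma 5.2, the roots above $B$ are $\pm e_1,\dots,\pm e_4$, where the $e_i$ form an orthogonal basis of $D_3$. The value of $Q$ shows that each $\delta_g$ has the form $\pm e_i\pm e_j$ with $i\neq j$. The eight vectors $\delta_g$ are permuted by the sign changes $s_{e_i}$, so exactly two pairs $\{i,j\}$ occur.

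The map $\pi$ sends the four vectors $\pm e_i\pm e_j$ to the generators of the two subgroups of order 3 containing neither $\pi e_i$ nor $\pi e_j$. Since $\pi\delta_g=g$ for all $g$, the two pairs are disjoint, say $\{1,2\}$ and $\{3,4\}$. Our reflections thus realise every signed permutation of the $e_i$ whose underlying permutation lies in $\langle(12),(34)\rangle$.

Each $\varphi\in\mathrm{GL}(B)$ permutes the eight elements $\pi(\pm e_i)$. It therefore defines a signed permutation $\tilde\varphi$ with $\pi\tilde\varphi=\varphi\pi$, and $\tilde\varphi$ preserves $\ker\pi$. The resulting map $\mathrm{GL}_2(3)\to S_4$ is onto, with kernel $\pm1$. So eight of the $\tilde\varphi$ are realised, and (F2) gives part 3. ∎

**Proposition 6.4.** *$G$ contains neither $\mathbb Z_{10}$ nor $\mathbb Z_3^2\times\mathbb Z_2$.*

*Proof.* Suppose that $B\cong\mathbb Z_5$ or $B\cong\mathbb Z_3^2$ is centralised by an involution. We claim that $N_G(B)/B$ has a central involution $t$ inverting $B$.

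For $\mathbb Z_5$ this is Lemma 6.2. For $\mathbb Z_3^2$, take $A=B$. The roots are again $\pm e_1,\dots,\pm e_4$ for an orthogonal basis of $D$. The involutions $s_{e_i}$ commute, and $\operatorname{Aut}(V^B)$ permutes them by conjugation. Their product $t$ is therefore central, and it acts on $D$ as $-1$. This proves the claim.

Let $P$ be a Sylow 2-subgroup of $N_G(B)/B$. It is isomorphic to a subgroup of $G$. Its centre contains $t$, and also an involution from the normal subgroup $C_G(B)/B$, which has even order. So the centre of $P$ is not cyclic, and Corollary 5.4 forces $P\cong\mathbb Z_2^2$. This contradicts Lemma 6.3. ∎

**Proposition 6.5.** *If $p\ge5$ is prime, then $p^2\nmid|G|$.*

*Proof.* Let $p$ be the least counterexample, and put $m=(p-1)/2$. By Lemma 5.1 there is a subgroup $E\cong\mathbb Z_p^2$. Fix the groups of Lemma 6.2 for each line $B\le E$. Put $B'=E\cap K_B$, so that $E=B\times B'$.

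The group $Y_B$ centralises $B'$ and has order prime to $p$. So it lies in $K_{B'}$ and commutes with $Y_{B'}$. Hence $G$ contains $T=Y_B\times Y_{B'}\cong\mathbb Z_m^2$. By minimality of $p$ and the results above, $m$ is divisible by none of $4,6,9$ and by no prime $\ge5$. So $p$ is 5 or 7. If $p=5$, then $Y_B\times B'\cong\mathbb Z_{10}$, which is excluded.

Let $p=7$. As $Y_{B'}$ commutes with $Y_B$, it preserves $B$, and hence $B''=B$. Thus the eight lines of $E$ fall into four pairs $\{B,B'\}$. For each pair, the group $T$ contains an element acting on $B\times B'$ as $\operatorname{diag}(2,4)$.

Let $H\le\mathrm{GL}_2(7)$ be the image of $N_G(E)$. We have shown that $H\cap\mathrm{SL}_2(7)$ fixes no line. A subgroup of odd order in $\mathrm{SL}_2(7)$ has order dividing 21, so it does fix a line. Hence $H$ contains the unique involution $-1$ of $\mathrm{SL}_2(7)$, and so contains $T\times\langle-1\rangle\cong\mathbb Z_3^2\times\mathbb Z_2$.

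An element of order 2 or 3 in $C_G(E)$ would lie in $K_B\cap K_{B'}$. It would commute with $T$, giving $\mathbb Z_3^2\times\mathbb Z_2$ or $\mathbb Z_3^3$. So $|C_G(E)|$ is prime to 6. By Schur–Zassenhaus, $\mathbb Z_3^2\times\mathbb Z_2$ lifts from $H$ to $G$, a contradiction. ∎

## 7. Proof of Theorem 1 and Corollary 3

We now know that $|G|$ divides $2^4\cdot3^3\cdot m$, with $m$ squarefree and prime to 6. Every section of a Sylow 2-subgroup is again of a type listed in Corollary 5.4. In particular, abelian chief factors of $G$ have order $2$, $4$, $3$, $9$ or a prime $p\ge5$. An element of prime order $\ge5$ acts trivially on those of order $2$, $4$, $3$ or $9$.

Let $R$ be the solvable radical of $G$.

**Step 1: a prime $p\ge5$ divides $|R|$.** Let $B\le R$ have order $p$. The action on the chief factor of order $p$ gives a homomorphism $G\to\mathbb F_p^\times$ which is injective on $Y_B$. So distinct elements of $Y_B$ are never conjugate in $G$.

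By Lemmas 6.1, 6.3(1) and 6.2 respectively, $|Y_B|$ is therefore not divisible by 4, by 6, or by a prime $\ge5$. It is not divisible by 9 either. Hence $p\in\{5,7\}$.

The group $K_B$ has odd order. For $p=5$ this follows from Proposition 6.4, and for $p=7$ from Lemma 6.3(1) applied to $Y_B$. So $N_G(B)$ is solvable by the odd order theorem. The Frattini argument gives $G=RN_G(B)$, so $G$ is solvable.

The primes 5 and 7 do not both divide $|G|$. Otherwise there is a Hall subgroup $B_5\times B_7$ of order 35. Then $B_7$ commutes with the involution in $Y_{B_5}$, although $K_{B_7}$ has odd order.

Thus $B$ centralises every chief factor. It lies in the Fitting subgroup and so is normal in $G$. The group $K_B$ is a 3-group, and $K_B\times Y_B$ contains neither $\mathbb Z_3^2\times\mathbb Z_2$ nor $\mathbb Z_3^3$. Hence $|K_B|\le3$ and $|G|\le3p(p-1)\le126$.

Consequently, if $G$ is solvable, then $|G|\le2^4\cdot3^3=432$. If $G$ is not solvable, then $R$ is a $\{2,3\}$-group. We assume the latter in Steps 2 and 3.

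**Step 2: the socle of $G/R$.** A non-abelian simple group has non-cyclic Sylow 2-subgroups. No group in Corollary 5.4 is a direct product of two non-cyclic groups. So the socle $S$ of $G/R$ is simple, and $S\le G/R\le\operatorname{Aut}(S)$.

By the Brauer–Suzuki theorem, the Sylow 2-subgroups of $S$ are dihedral or semidihedral. By the theorems of Gorenstein–Walter [GW] and Alperin–Brauer–Gorenstein [ABG], $S$ is one of
$$L_2(\ell),\quad L_3(\ell),\quad U_3(\ell)\quad(\ell\text{ an odd prime power}),\qquad A_7,\qquad M_{11}.$$
By Lemma 6.2, the normaliser in $G/R$ of a subgroup of prime order $p\ge5$ induces at least $(p-1)/2$ automorphisms on it.

For $L_3(\ell)$ and $U_3(\ell)$, the order is divisible by $\ell^3$, so $\ell=3$. The group $U_3(3)$ has order divisible by 32. If $S=L_3(3)$, then $G/R=S$, because $16\mid|S|$ and $|\operatorname{Out}S|=2$. But $L_3(3)$ induces only three automorphisms on a subgroup of order 13. So these cases do not occur.

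If $S=L_2(\ell)$, then $\ell$ is a prime, 9 or 27. Suppose $\ell\ne9$. Then $G/R\le\mathrm{PGL}_2(\ell)$, where for $\ell=27$ we use $81\nmid|G|$. In $\mathrm{PGL}_2(\ell)$, only two automorphisms are induced on a subgroup of odd prime order dividing $\ell^2-1$. So $\ell^2-1$ has no prime factor above 5.

The consecutive integers $(\ell\pm1)/2$ are orders of elements of $S$, hence of $G$. They are not divisible by 9, 10, 16 or 25, so each divides 24 or 15. This leaves $\ell\in\{5,7,11\}$. Altogether,
$$S\in\{A_5,\ L_2(7),\ A_6,\ L_2(11),\ A_7,\ M_{11}\}.$$

**Step 3: the radical.** Let $B\le G$ have order 7 if $S=L_2(7)$, and order 5 otherwise. It centralises all chief factors of $G$ inside $R$, so by coprimality it centralises $R$. Thus $R\le K_B$ and $R\times Y_B\le G$.

If $|B|=5$, Proposition 6.4 gives $|R|\in\{1,3\}$. If $|B|=7$, then $4\nmid|R|$ because $8\mid|S|$, and $9\nmid|R|$ by Proposition 5.3. Proposition 6.4 excludes $R\cong\mathbb Z_6$. A normal subgroup $S_3$ would be a direct factor of $G$, giving a subgroup $\mathbb Z_2^3$. So $|R|\le3$ in every case.

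For $S=A_5$ this gives $|G|\le360$, and for $S=L_2(7)$ it gives $|G|\le1008$.

In the other cases, $G/R$ is $S$ or $M_{10}$. Indeed, $\mathrm{PGL}_2(9)$, $\mathrm{PGL}_2(11)$ and $S_7$ have elements of order 10, the group $S_6$ contains $\mathbb Z_2^3$, and $\operatorname{Out}(M_{11})=1$.

Suppose that $|R|=3$ in one of these cases. By Lemma 6.3(1), $C_G(R)$ has index 2 in $G$, so $G/R=M_{10}$. A Sylow 3-subgroup $T$ of $G$ is non-abelian of order 27, with commutator subgroup $R$. So $N_G(T)$ acts on $R$ by the determinant of its action on $T/R$. In $M_{10}$ this action is through $Q_8\le\mathrm{SL}_2(3)$. Hence $G=C_G(R)N_G(T)$ centralises $R$, a contradiction.

So $R=1$, and $G$ is $A_6$, $M_{10}$, $L_2(11)$, $A_7$ or $M_{11}$. The first three have order at most 720. This proves part 1 of Theorem 1.

**Step 4: elements and abelian subgroups.** In each non-solvable quotient $G/R$ above, the subgroups of prime order $p\ge5$ are self-centralising. Together with Steps 1 and 3, this shows that a subgroup of $G$ of prime order $p\ge5$ has a centraliser of order $5$, $15$, $7$, $14$, $21$ or $11$.

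All other element orders divide 24, by Lemma 5.1. This proves part 2. It also shows that a non-cyclic abelian subgroup is a $\{2,3\}$-group, so part 3 follows from Lemma 5.1 and Propositions 5.3 and 6.4. ∎

**Proof of Corollary 3.** Now assume only that $V_1=0$. By [CKU], $T_g$ is completely replicable with replicates $T_{g^m}$, and the only functions left to exclude are 9a, 63a and 117a. Since $T_{g^m}=j-744$ exactly when $g^m=1$, an automorphism with one of these traces has order 9, 63 or 117. Theorem 1(2) then gives $V\cong V^\natural$. So $T_g$ is a monstrous moonshine function, a contradiction. ∎

## Appendix: proof of (F5)

Let $V_1=0$. By [DG], $G$ is a linear algebraic group. So it suffices to show that a derivation $d$ with $d\omega=0$ vanishes. Put
$$Z(v)=\operatorname{tr}_Vo(v)q^{L_0-1},\qquad F(v)=\operatorname{tr}_Vd\,o(v)q^{L_0-1}.$$
By [Zhu], $Z$ takes values in $\mathbb K=\mathbb C(E_4,E_6)\subset\mathbb C((q))$. Its $q^{-1}$-coefficient $\phi_0$ is the projection of $V$ onto $V_0=\mathbb C$.

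Write $w=e^z=1+x$. For a Laurent series $h$ in $z$ and homogeneous $a,b$, put
$$R_h(a,b)=\operatorname{Res}_x h\,(1+x)^{\operatorname{wt}a-1}Y(a,x)b.$$
Let $\zeta\in z^{-1}+\mathbb C[E_4,E_6][[z]]$ be the Weierstrass zeta function of the lattice $2\pi i(\mathbb Z+\mathbb Z\tau)$. Then $u=\zeta+E_2z/12$ is a function of $w$, and $u(qw)=u(w)-1$. Let $f$ be $-\zeta'-\frac1{12}$ or one of its $z$-derivatives. At $q=0$ these functions span $(1+x)x^{-2}\mathbb C[x^{-1}]$.

For $h=f$ or $h=uf$, let $\sum h_m^\pm w^m$ be the expansions of $h$ just outside ($+$) and just inside ($-$) the circle $|w|=1$. With $a_m=a_{(\operatorname{wt}a-1+m)}$, the Jacobi identity gives
$$o(R_h(a,b))=\sum_m\big(h_m^+a_mb_{-m}-h_m^-b_{-m}a_m\big).$$
We have $f_m^+=q^mf_m^-$ and $(uf)_m^+-q^m(uf)^-_m=f_m^+$. Cyclicity of the trace now gives
$$F(R_f(a,b))=\sum_mf_m^+\operatorname{tr}_V(da)_mb_{-m}q^{L_0-1}=Z(R_{uf}(da,b)).$$
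Since $E_2\notin\mathbb K$, there is a $\mathbb K$-linear map $\lambda:\mathbb C((q))\to\mathbb K$ with $\lambda(1)=0$ and $\lambda(E_2)=12$. Then $\Phi=\lambda\circ F$ satisfies
$$\Phi(R_f(a,b))=Z(R_{zf}(da,b)).\tag{A.1}$$
The same trace computation shows that $Z(R_f(a,b))=0$. So (A.1) persists when a multiple of $Z$ is added to $\Phi$.

For $f=-\zeta'-\frac1{12}$, the vector $R_f(a,b)$ is $a_{(-2)}b$ plus terms of lower weight. By $C_2$-cofiniteness and induction on weight, the poles of the $\Phi(v)$ at $q=0$ have bounded order. If the maximal order $r$ exceeds 1, then (A.1) shows that the $q^{-r}$-coefficient of $\Phi$ factors through Zhu's algebra $A(V)=\mathbb C$. We remove it by subtracting a constant multiple of $q^{1-r}Z$.

So we may assume $r\le1$. By (A.1), the $q^{-1}$-coefficient $\phi_1$ of $\Phi$ then satisfies
$$\phi_1(Y(a,x)b)\in\log(1+x)\,\phi_0(Y(da,x)b)+(1+x)^{-\operatorname{wt}a}\,\mathbb C[x^{-1}].\tag{A.2}$$
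Put $\psi=\phi_1\circ L_{-1}$. Since $\phi_0\circ L_{-1}=0$, (A.2) gives
$$\psi(Y(a,x)b)\in(1+x)^{-\operatorname{wt}a-1}\mathbb C[x^{\pm1}],$$
and this function vanishes at infinity if $\operatorname{wt}a>0$.

Thus $\psi$ lies in Li's regular representation $\mathcal D_{P(-1)}(V)$ [Li]. This is a weak $V$-module, in which the action of $a$ on $\psi$ is given by expanding the rational functions $\psi(Y(e^{yL_1}(-y^{-2})^{L_0}a,y^{-1})b)$ at $y=-1$. By regularity [ABD], it is a direct sum of copies of $V$.

The bound on the pole says that every mode lowering weight by at least 2 kills $\psi$. By non-degeneracy of the invariant form, the components of $\psi$ lie in $V_0\oplus V_1=\mathbb C\mathbf 1$. Hence $\psi(Y(a,x)b)$ has no pole at $x=-1$. For $b=\mathbf 1$ and $\operatorname{wt}a>0$, it has no poles at all and vanishes at infinity. So $\psi=0$.

It follows that $\phi_1(Y(a,x)\mathbf 1)$ is the constant $\phi_1(a)$. By (A.2), this constant is zero when $\operatorname{wt}a>0$. So $\phi_1\in\mathbb C\phi_0$, and (A.2) shows that $\log(1+x)\,\phi_0(Y(da,x)b)$ is rational. Hence $\phi_0(Y(da,x)b)=0$ for all $b$, and $da=0$ because $V$ is simple. ∎

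## References

- [ABD] T. Abe, G. Buhl, C. Dong, *Rationality, regularity, and $C_2$-cofiniteness*, Trans. AMS 356 (2004).
- [ABG] J. Alperin, R. Brauer, D. Gorenstein, *Finite groups with quasi-dihedral and wreathed Sylow 2-subgroups*, Trans. AMS 151 (1970).
- [ALY] T. Abe, C. H. Lam, H. Yamada, *A remark on $\mathbb Z_p$-orbifold constructions of the Moonshine vertex operator algebra*, arXiv:1705.09022.
- [BLS] K. Betsumiya, C. H. Lam, H. Shimakura, *Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge 24*, arXiv:2203.15992.
- [Ca] S. Carnahan, *51 constructions of the Moonshine module*, Commun. Number Theory Phys. 12 (2018); arXiv:1707.02954.
- [CC] S. Carpi, G. Codogni, *Vertex operator algebras, partition functions and Teichmüller modular forms*, arXiv:2605.26972.
- [CKU] S. Carnahan, T. Komuro, S. Urano, *Characterizing moonshine functions by vertex-operator-algebraic conditions*, SIGMA 14 (2018); arXiv:1712.10160.
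- [CLS] H.-Y. Chen, C. H. Lam, H. Shimakura, *$\mathbb Z_3$-orbifold construction of the Moonshine vertex operator algebra and some maximal 3-local subgroups of the Monster*, arXiv:1606.05961.
- [CM] S. Carnahan, M. Miyamoto, *Regularity of fixed-point vertex operator subalgebras*, arXiv:1603.05645.
- [DG] C. Dong, R. Griess, *Automorphism groups and derivation algebras of finitely generated vertex operator algebras*, Michigan Math. J. 50 (2002).
- [DGL] C. Dong, R. Griess, C. H. Lam, *Uniqueness results for the moonshine vertex operator algebra*, Amer. J. Math. 129 (2007).
- [DLM] C. Dong, H. Li, G. Mason, *Modular invariance of trace functions in orbifold theory and generalized moonshine*, Comm. Math. Phys. 214 (2000).
- [DM1] C. Dong, G. Mason, *Holomorphic vertex operator algebras of small central charge*, Pacific J. Math. 213 (2004).
- [DM2] C. Dong, G. Mason, *Rational vertex operator algebras and the effective central charge*, IMRN (2004).
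- [DM3] C. Dong, G. Mason, *Integrability of $C_2$-cofinite vertex operator algebras*, IMRN (2006).
- [DRX] C. Dong, L. Ren, F. Xu, *On orbifold theory*, Adv. Math. 321 (2017).
- [EMS1] J. van Ekeren, S. Möller, N. Scheithauer, *Construction and classification of holomorphic vertex operator algebras*, J. reine angew. Math. 759 (2020).
- [EMS2] J. van Ekeren, S. Möller, N. Scheithauer, *Dimension formulae in genus zero and uniqueness of vertex operator algebras*, arXiv:1704.00478.
- [FLM] I. Frenkel, J. Lepowsky, A. Meurman, *Vertex Operator Algebras and the Monster*, Academic Press, 1988.
- [GW] D. Gorenstein, J. Walter, *The characterization of finite groups with dihedral Sylow 2-subgroups*, J. Algebra 2 (1965).
- [Han] J. Han, *Inner derivations and automorphism groups of vertex operator algebras*, arXiv:2611.28814; see also arXiv:2606.05854.
- [HM] G. Höhn, S. Möller, *Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices*, arXiv:2010.00849.
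- [Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.
- [KL] D. Kubert, S. Lang, *Modular Units*, Springer, 1981.
- [Li] H. Li, *Regular representations of vertex operator algebras*, Commun. Contemp. Math. 4 (2002).
- [LS] C. H. Lam, H. Shimakura, *71 holomorphic vertex operator algebras of central charge 24*, Bull. Inst. Math. Acad. Sin. 14 (2019).
- [LY] C. H. Lam, H. Yamauchi, *A characterization of the moonshine vertex operator algebra by means of Virasoro frames*, IMRN (2007).
- [Mi] M. Miyamoto, *$C_2$-cofiniteness of cyclic-orbifold models*, Comm. Math. Phys. 335 (2015).
- [Mö] S. Möller, *Orbifold vertex operator algebras and the positivity condition*, arXiv:1803.03702.
- [MS1] S. Möller, N. Scheithauer, *Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra*, Ann. of Math. 197 (2023).
- [MS2] S. Möller, N. Scheithauer, *A geometric classification of the holomorphic vertex operator algebras of central charge 24*, Algebra Number Theory 18 (2024).
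- [PPV] N. Paquette, D. Persson, R. Volpato, *BPS algebras, genus zero, and the heterotic Monster*, J. Phys. A 50 (2017).
- [Sh] H. Shimakura, *The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots*, J. Algebra 280 (2004).
- [Tu] M. Tuite, *On the relationship between Monstrous Moonshine and the uniqueness of the Moonshine module*, Comm. Math. Phys. 166 (1995).
- [Vo] R. Volpato, *Monstrous parafermionic defects and other non-invertible symmetries in chiral CFTs*, arXiv:2609.03043.
- [Zhu] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996).
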